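\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\e}{\mathbf e}
\newcommand{\tr}{\mathrm{tr}}

\title{Cluster Maps with No Invariants beyond the Symplectic Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fordy and Hone showed that the recurrence attached to a period 1 quiver reduces to a symplectic map, and proposed a condition on its exponents as a test for non-integrability. We prove that under this condition, and outside an explicit resonant case, the recurrence has no rational first integral at all. If it does not split into interlaced copies, the symplectic form is moreover the only differential invariant of the reduced map: the Galois groupoid is the full symplectic pseudogroup. The result covers every nondegenerate exchange matrix satisfying the condition, and all but finitely many reduced maps in each dimension. An example of order twelve shows that the resonant case contains true exceptions. The proof plays the tropical map against the convexity of Newton polytopes.
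\end{abstract}

\noindent\emph{Key words:} cluster algebra; symplectic map; non-integrability; Newton polytope; tropical; Galois groupoid

\section{Introduction}

The aim of this paper is to show that the symplectic form which Fordy and Hone \cite{FH1,FH2} attached to a cluster recurrence is, as a rule, the only algebraic structure that the reduced dynamics preserves.

The quivers of period 1 under cluster mutation \cite{FZ} were classified by Fordy and Marsh \cite{FM}. Such a quiver corresponds to an integer vector $(a_1,\dots,a_{N-1})$ with $a_j=a_{N-j}$, which we take to be nonzero. Its skew-symmetric exchange matrix $B$ has first row $(0,a_1,\dots,a_{N-1})$, and its mutations generate the recurrence
\begin{equation}\label{rec}
x_{n+N}\,x_n=\prod_{j=1}^{N-1}x_{n+j}^{[a_j]_+}+\prod_{j=1}^{N-1}x_{n+j}^{[-a_j]_+},\qquad [a]_+=\max(a,0).
\end{equation}
Let $\varphi:(x_0,\dots,x_{N-1})\mapsto(x_1,\dots,x_N)$ be the associated birational map. By \cite{FH1,FH2}, $\varphi$ preserves the two-form $\omega$ of \cite{GSV}, whose matrix in logarithmic coordinates is $B$. It also descends to a birational map $\hat\varphi$ in dimension $\operatorname{rank}B$, which preserves a symplectic form $\hat\omega$. Put
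\[
P_\pm(\xi)=\xi^N+1-\sum_j[\pm a_j]_+\xi^j,\qquad S_\pm=\sum_j[\pm a_j]_+ .
\]
It was conjectured in \cite{FH1} that the algebraic entropy is positive when
\begin{equation}\label{big}
\max(S_+,S_-)\ge3,
\end{equation}
and positive entropy was used there as evidence of non-integrability.

Entropy has since been studied for bipartite quivers \cite{GP} and for sign-stable mutation loops \cite{IK}. For a birational map of the plane, positive entropy excludes first integrals \cite{DF}, and the maps with an invariant foliation are classified \cite{CF}. For cluster algebras of rank two, Chen and Li \cite{CL} ruled out Laurent polynomial invariants beyond finite and affine type, and Grigorev, Kalidindi, Quintero Santander and Roeder \cite{GKQR} recently ruled out all invariant fibrations. In higher dimension, positive entropy does not exclude first integrals, as a product with an identity map shows. A finer invariant is the Galois groupoid of Malgrange \cite{Mal}, which was related to the integrability of symplectic maps by Casale and Roques \cite{CR}. It has been computed for families with two-dimensional phase space, notably the sixth Painlev\'e equation \cite{CaL} and discrete Painlev\'e equations \cite{CD}. Here we treat \eqref{rec} in arbitrary dimension.

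When \eqref{big} holds, $P_+P_-$ has a real root greater than 1. Let $\Lambda$ be the largest one. We call the recurrence \emph{resonant} if $P_+(\Lambda)=P_-(\Lambda)=0$. We call it \emph{indecomposable} if $N$ and the indices $j$ with $a_j\ne0$ have no common divisor; otherwise it consists of interlaced copies of a recurrence of lower order. A \emph{very general} point is one outside a countable union of proper subvarieties.

\begin{thm}\label{main}
Suppose that \eqref{big} holds, and that either \eqref{rec} is non-resonant or $\Lambda\ge2$.
\begin{enumerate}
\item[(i)] Neither $\varphi$ nor $\hat\varphi$ has an invariant hypersurface in the torus of initial data. No iterate of either map has a nonconstant rational first integral.
\item[(ii)] Suppose also that \eqref{rec} is indecomposable, and let $u$ be a very general point. For each $k\ge1$, the $k$-jets at $u$ of the iterates $\hat\varphi^n$, $n\ge0$, are Zariski dense among the $k$-jets at $u$ of all local maps preserving $\hat\omega$.
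\end{enumerate}
\end{thm}

Part (ii) says that the Galois groupoid of $\hat\varphi$ is the whole symplectic pseudogroup. It excludes invariant foliations, continuous symmetries and second Poisson structures (Corollary~\ref{tensors}). The recurrence is automatically non-resonant if $\det B\neq0$, by Lemma~\ref{red}. The same is true if $\min(S_+,S_-)\le2$, since $\xi^j+\xi^{N-j}<\xi^N+1$ for $\xi>1$ and $0<j<N$.

In Section 2 we write $\hat\varphi$ in terms of two coprime polynomials. This places it in a larger family of symplectic maps, for which the Laurent property is not assumed. Section 3 contains the convexity argument, which applies to all but finitely many members of this family in each dimension. Theorem~\ref{main} is deduced in Section 4, and the final section describes the cases left open.

\section{Symplectic structure of the reduced maps}

Let $G$ be the monic greatest common divisor of $P_+$ and $P_-$, and put $Q_\pm=P_\pm/G$. The root $\xi=1$ has even multiplicity in a palindromic polynomial, so $G$ and $Q_\pm$ are again palindromic. We identify integer vectors with polynomials in $\xi$, and write $\mathcal S$ for the shift operator on sequences. The following lemma identifies the palindromic basis found by Hone and Inoue \cite{HI}.

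\begin{lem}\label{red}
The degree $D$ of $Q_\pm$ equals $\operatorname{rank}B$, and $G,\xi G,\dots,\xi^{D-1}G$ is a $\Z$-basis of $\operatorname{im}B\cap\Z^N$. If \eqref{rec} is indecomposable, there is no $d>1$ such that $Q_+$ and $Q_-$ both lie in $\Z[\xi^d]$.
\end{lem}

\begin{proof}
Let $C_\pm$ be the shift on initial data of the linear recurrence $P_\pm(\mathcal S)z=0$. In logarithmic coordinates the Jacobian of $\varphi$ is $pC_++(1-p)C_-$, where $p$ is a nonconstant function. Since $\varphi^*\omega=\omega$, all matrices of this pencil preserve $B$, and in particular $C_+$ does.

Let $e_0=(1,0,\dots,0)$. Extending $z\in\R^N$ to a solution of $P_+(\mathcal S)z=0$, we get
\[
B(C_+^{-n}e_0,z)=B(e_0,C_+^nz)=\sum_ja_jz_{n+j}=(P_-(\mathcal S)z)_n .
\]
The vectors $C_+^{-n}e_0$ span $\R^N$. So $\ker B$ consists of the initial segments of solutions of $G(\mathcal S)z=0$, and its orthogonal complement $\operatorname{im}B$ has the stated basis. This is a $\Z$-basis because $G$ is monic.

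Suppose that $Q_\pm\in\Z[\xi^d]$. If $G\notin\Z[\xi^d]$, let $c\,\xi^j$ be the lowest term of $G$ with $d\nmid j$. As $Q_\pm(0)=1$, this is a term of both $P_+$ and $P_-$. That is impossible, since $0<j<N$. Hence $G$, $P_+$ and $P_-$ lie in $\Z[\xi^d]$, and \eqref{rec} is decomposable.
\end{proof}

Write $G=\sum_iG_i\xi^i$ and $Q_\pm=\xi^D+1-\sum_{j=1}^{D-1}\alpha^\pm_j\xi^j$. Dividing \eqref{rec} by its left side shows that the variables $u_n=\prod_ix_{n+i}^{G_i}$ satisfy
\begin{equation}\label{U}
u_{n+D}\,u_n=\prod_{j=1}^{D-1}u_{n+j}^{\alpha_j^+}+\prod_{j=1}^{D-1}u_{n+j}^{\alpha_j^-}.
\end{equation}
This is the U-system of \cite{HI}, and $\hat\varphi$ is the map that it defines.

\begin{exa}[Somos-5 and a sixth-order recurrence]\label{ex}
For Somos-5 we have $G=(\xi-1)^2(\xi+1)$, and $Q_\pm$ are $\xi^2+1$ and $\xi^2+\xi+1$. The other example of \cite{FH1} is
\begin{equation}\label{six}
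x_{n+6}x_n=x_{n+5}^2x_{n+3}^4x_{n+1}^2+(x_{n+4}x_{n+2})^6 .
\end{equation}
Here $G=(\xi^2+1)(\xi^2-3\xi+1)$, and $Q_\pm$ are $\xi^2+\xi+1$ and $\xi^2+3\xi+1$. This recurrence is resonant with $\Lambda=(3+\sqrt5)/2>2$, so Theorem~\ref{main} applies to it.
\end{exa}

From now on, $Q_+$ and $Q_-$ may be \emph{any} two coprime monic palindromic integer polynomials of the same degree $D\ge2$, and $\psi$ denotes the map of $\TT=(\C^*)^D$ defined by \eqref{U}. We call $\psi$ \emph{indecomposable} if there is no $d>1$ such that $Q_+$ and $Q_-$ both lie in $\Z[\xi^d]$.

On $V=\R^D$, with coordinates $z_0,\dots,z_{D-1}$, define
\[
L_\pm z=\Big(z_1,\dots,z_{D-1},\,-z_0+\sum_j\alpha_j^\pm z_j\Big),\qquad
t(z)=\sum_j(\alpha_j^+-\alpha_j^-)z_j,
\]
and let $\e=(-1,0,\dots,0)$. Then $L_\pm$ has characteristic polynomial $Q_\pm$, and
\[
t(\e)=0,\qquad L_+z=L_-\big(z+t(z)\e\big).
\]
The vector $\e$ is cyclic for both $L_+$ and $L_-$. The covector $t$ is also cyclic for both. Indeed, when covectors are written as polynomials, $L_\pm^*$ is multiplication by $\xi$ modulo $Q_\pm$, and $t=Q_--Q_+$ is coprime to $Q_\pm$.

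We write $u^m$ for the monomial with exponent $m\in V^*$, and set
\[
y=u^t,\qquad p=\frac{y}{1+y}.
\]
In the coordinates $z_j=\log u_j$, the map $\psi$ and its tropical version $T$ are
\begin{align}
\psi(z)&=L_-\big(z+\log(1+\exp t(z))\,\e\big),\label{logpsi}\\
T(z)&=L_-\big(z+[t(z)]_+\e\big)=L_+\big(z+[-t(z)]_+\e\big).\notag
\end{align}
Thus $T$ is a volume-preserving homeomorphism of $V$, equal to $L_\pm$ where $\pm t\ge0$.

The matrices $L_\pm$ generate a hypergeometric group, whose invariant symplectic form is known from the work of Beukers and Heckman \cite{BH}. We need it in the following form.

\begin{lem}\label{bracket}
For $n\in\Z$ put $t_n=t\circ L_-^n$ and $c_n=t(L_-^n\e)$. The formula $\{t_i,t_j\}=c_{j-i}$ defines a nondegenerate constant Poisson bracket in the coordinates $z_j$, which $\psi$ preserves. The Hamiltonian vector field of $t$ is $\e$. If $\psi$ is indecomposable, the integers $n$ with $c_n\ne0$ generate $\Z$.
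\end{lem}

\begin{proof}
Since $L_+-L_-$ has rank one,
\[
Q_+(\xi)/Q_-(\xi)=1-t\big((\xi-L_-)^{-1}L_-\e\big).
\]
The expansion of this function at $\infty$ is $1-\sum_{n\ge1}c_n\xi^{-n}$, and at $0$ it is $1+\sum_{n\ge0}c_{-n}\xi^n$. The function is invariant under $\xi\mapsto1/\xi$, so $c_{-n}=-c_n$.

Both $t$ and $\e$ are cyclic, and $L_-$ and $L_-^{-1}$ have the same characteristic polynomial. Hence $t_n\mapsto L_-^{-n}\e$ extends to an isomorphism $J:V^*\to V$. The required bracket is $\{m,m'\}=m'(Jm)$. It is preserved by $L_-$. It is also preserved by every shear $z\mapsto z+g(t(z))\e$, which is the flow of a Hamiltonian depending only on $t$. By \eqref{logpsi}, $\psi$ preserves it.

Finally, suppose that $c_n=0$ whenever $d\nmid n$. Then $Q_+/Q_-$ is a function of $\xi^d$. As $Q_\pm$ are coprime and $Q_\pm(0)=1$, both are polynomials in $\xi^d$.
\end{proof}

We denote the corresponding symplectic form by $\Omega$.

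\section{Tropical dynamics and convexity}

All the invariant objects that we wish to exclude lead to one functional equation. Let $\mathcal O=\C[u_0^{\pm1},\dots,u_{D-1}^{\pm1}]$ and $\mathcal R=\mathcal O[(1+y)^{-1}]$.

\begin{defn}
A \emph{Darboux vector} of $\psi$ is a nonzero $F\in\mathcal O^r$, for some $r\geq1$, such that
\begin{equation}\label{darboux}
F\circ\psi=U\,A(p)\,F
\end{equation}
for some unit $U$ of $\mathcal R$ and some $A\in GL_r(\C[p])$. We call $\psi$ \emph{rigid} if every Darboux vector is a monomial times a constant vector.
\end{defn}

The \emph{Newton polytope} $\Delta$ of $F$ is the convex hull of the exponents of all its entries. Its support function is $h(z)=\max_{m\in\Delta}m(z)$.

\begin{lem}
For a Darboux vector there exist $\rho\in V^*$ and $\kappa\in\R$ such that
\begin{equation}\label{trop}
h(Tz)=h(z)+\rho(z)+\kappa\,[-t(z)]_+ .
\end{equation}
\end{lem}

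\begin{proof}
For $f\in\mathcal O$, let $f^\tr$ be the support function of its Newton polytope. For each $z$, the map $f\mapsto-f^\tr(z)$ is a valuation, so it extends to rational functions.

We claim that $(f\circ\psi)^\tr=f^\tr\circ T$. This is clear for monomials. If the coordinates of $z$ are rationally independent, so are those of $Tz$, and distinct monomials of $f$ then pull back to functions with distinct valuations at $z$. This proves the claim for such $z$, and it follows for all $z$ by continuity.

Since $p^\tr=-[-t]_+\le0$, the entries of $A(p)$ and of $A(p)^{-1}$ have tropicalization at most $0$. So $A(p)F$ and $F$ have the same maximum $h$ of the tropicalized entries. Now write $y=y_0^s$, with $y_0$ a primitive monomial and $s>0$. Then $U$ is a product of a constant, a monomial and integer powers of factors $y_0-\zeta$ with $\zeta\neq0$. Each such factor has tropicalization $(t+[-t]_+)/s$, which gives \eqref{trop}.
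\end{proof}

Subtracting a linear form from $h$ translates $\Delta$ and preserves the form of \eqref{trop}. The next lemma rests on the observation that \eqref{trop} describes a combinatorial mutation of polytopes in the sense of \cite{ACGK}.

\begin{lem}\label{poly}
Let $\Delta\subset V^*$ be a polytope whose support function satisfies \eqref{trop}. If $\Delta$ is not a point, then it has dimension $D$, and all roots of $Q_+Q_-$ have modulus at most $2$.
\end{lem}

\begin{proof}
Choose $\varepsilon\in V^*$ with $\varepsilon(\e)=1$, and put $f=h+\rho-\kappa\varepsilon$ and $g=h\circ L_+-\kappa\varepsilon$. These are the support functions of a translate $\Delta_f$ of $\Delta$ and of a translate $\Delta_g$ of $L_+^*\Delta$. Equation \eqref{trop} becomes
\[
f(z)=g\big(z+[-t(z)]_+\e\big),\quad\text{or equivalently}\quad g(z)=f\big(z-[-t(z)]_+\e\big).
\]
As $f(\pm\e)=g(\pm\e)$, the number $m(\e)$ ranges over the same interval $[-d_-,d_+]$ on both polytopes.

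If $m\in\Delta_g$ and $m(\e)\ge0$, then $f\ge m+m(\e)[-t]_+=\max(m,\,m-m(\e)t)$. Together with the same argument for the second identity, this gives
\begin{equation}\label{seg}
\begin{aligned}
m\in\Delta_g,\ m(\e)\ge0\ &\Longrightarrow\ m,\ m-m(\e)t\in\Delta_f,\\
m\in\Delta_f,\ m(\e)\le0\ &\Longrightarrow\ m,\ m+m(\e)t\in\Delta_g.
\end{aligned}
\end{equation}

Let $E=\Delta-\Delta$, and let $W$ be its linear span. Since $f=g$ on $\ker t$, we have $W+\R t=L_+^*W+\R t$. Comparing dimensions, $t$ lies in both $W$ and $L_+^*W$, or in neither.

If $t$ lies in neither, \eqref{seg} forces $d_-=d_+=0$, and then $\Delta_f=\Delta_g$. So $W$ is invariant under $L_+^*$ and annihilates the cyclic vector $\e$. Hence $W=0$ and $\Delta$ is a point.

If $t$ lies in both, then $W=L_+^*W$ contains the cyclic covector $t$, so $W=V^*$. In this case $E$ is the unit ball of a norm on $V^*$.

Suppose that $d_+\ge d_-$, and fix $m_*\in\Delta_g$ with $m_*(\e)=d_+$. The first line of \eqref{seg} applies to $(m+m_*)/2$ for every $m\in\Delta_g$. The linear map $m\mapsto m-m(\e)t$ carries $L_+^*E$ onto $L_-^*E$. Taking differences, we therefore obtain $\frac12L_\pm^*E\subset E$ for both signs. If $d_-\ge d_+$, the second line of \eqref{seg} gives $\frac12E\subset L_\pm^*E$ in the same way. So either the maps $L_\pm^*$ or their inverses have norm at most 2. The roots of $Q_\pm$ are closed under inversion, so the bound follows.
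\end{proof}

\begin{thm}\label{rigid}
The map $\psi$ is rigid in each of the following cases.
\begin{enumerate}
\item[(a)] $Q_+Q_-$ has a real root $\lambda>1$.
\item[(b)] $Q_+Q_-$ has a complex root of modulus greater than $2$.
\item[(c)] $Q_+Q_-$ has no positive real root, and $T$ does not preserve any convex polytope with $0$ in its interior.
\end{enumerate}
In particular, for each $D$ only finitely many of the maps \eqref{U} are not rigid.
\end{thm}

\begin{proof}
We must show that the Newton polytope $\Delta$ of a Darboux vector is a point. Suppose not, so that $\Delta$ has dimension $D$ by Lemma~\ref{poly}. That lemma also settles (b). The last assertion follows from (b), since only finitely many monic integer polynomials of degree $D$ have all roots of modulus at most 2.

(a) Interchanging the labels $\pm$ if necessary, assume that $Q_+(\lambda)=0$. Let $v$ and $v'$ be eigenvectors of $L_+$ for $\lambda$ and $\lambda^{-1}$. As $t$ is cyclic, we may scale them so that $t(v)=t(v')=1$.

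Subtract a linear form from $h$ so that $h(v)=h(v')=0$. Evaluating \eqref{trop} at $v$ and $v'$ gives $\rho(v)=\rho(v')=0$. Hence $h(L_+z)=h(z)$ for every $z$ in the plane of $v$ and $v'$ with $t(z)\ge0$. For $n\ge0$, the points $\lambda^nv-\lambda^{-n}v'$ and $\lambda^nv'-\lambda^{-n}v$ are of this kind. By the subadditivity of $h$,
\begin{align*}
h(v-v')&=h(\lambda^nv-\lambda^{-n}v')\le\lambda^{-n}h(-v'),\\
h(v'-v)&=h(\lambda^nv'-\lambda^{-n}v)\le\lambda^{-n}h(-v).
\end{align*}
Letting $n\to\infty$, we find that $\Delta$ lies in the hyperplane $m(v-v')=0$. This is a contradiction.

(c) Since 1 is not an eigenvalue of $L_+$, we may subtract a linear form from $h$ so that $\rho=0$. Then $h\circ T'\le h$, where $T'$ is $T$ or $T^{-1}$ according to the sign of $\kappa$. The closed convex cone $C=\{h\le0\}$ is therefore mapped into itself by $T'$. It contains no line, because $\Delta$ has dimension $D$.

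If $C\ne\{0\}$, Brouwer's theorem applied to a compact cross-section of $C$ gives a ray fixed by $T'$. This ray is an eigenray of $L_+$ or $L_-$ with a positive eigenvalue, which is excluded. So $h>0$ away from the origin, and $\mathcal K=\{h\le1\}$ is a convex polytope with $0$ in its interior. Now $T'(\mathcal K)$ is a closed subset of $\mathcal K$ with the same volume. Hence $T'(\mathcal K)=\mathcal K$, contrary to the hypothesis.
\end{proof}

If $T$ preserves such a polytope, all its orbits are bounded and all integer orbits are periodic. So when $Q_+Q_-$ has no positive root, a single non-periodic integer solution of the tropical recurrence proves rigidity. We now return to cluster recurrences.

\begin{prop}\label{cluster}
Under the hypotheses of Theorem~\ref{main}, the map $\hat\varphi$ is rigid.
\end{prop}

\begin{proof}
In the non-resonant case $\Lambda$ is a root of $Q_+Q_-$, and Theorem~\ref{rigid}(a) applies.

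In the resonant case $\Lambda$ and $1/\Lambda$ are roots of $G$. By Descartes' rule, each $P_\pm$ has at most two positive roots, counted with multiplicity. So $Q_+Q_-$ has none. By Theorem~\ref{rigid}(c), it remains to show that $T$ preserves no convex polytope $\mathcal K$ with $0$ in its interior when $\Lambda\ge2$.

Suppose that it does. Let $T_N$ be the tropical version of $\varphi$, and let $\pi:\R^N\to V$ be the linear map induced by $G(\mathcal S)$, so that $\pi T_N=T\pi$. The function
\[
H(z)=\min\{s\ge0:\pi z\in s\mathcal K\}
\]
is sublinear and invariant under $T_N$. Let $e_0,\dots,e_{N-1}$ be the standard basis of $\R^N$. No variable occurs in both monomials of \eqref{rec}, so $T_N$ maps
\[
-e_{N-1}\mapsto-e_{N-2}\mapsto\dots\mapsto-e_0\mapsto e_{N-1}.
\]
Hence $H$ takes the same value $d$ at all these points, and $d>0$ because $\pi e_0\ne0$. On the other hand $\sum_j\Lambda^je_j\in\ker\pi$, which gives
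\[
d=H(e_{N-1})=H\Big(-\sum_{i=1}^{N-1}\Lambda^{-i}e_{N-1-i}\Big)\le d\sum_{i=1}^{N-1}\Lambda^{-i}<d .
\]
This is a contradiction.
\end{proof}

\begin{exa}[Recurrences of order four]
Consider $x_{n+4}x_n=(x_{n+1}x_{n+3})^r+x_{n+2}^s$ with $r,s\ge1$, whose integrability was raised as a question in \cite{For}. In terms of $\tau=\xi+\xi^{-1}$, the polynomials $\xi^{-2}P_\pm$ are $\tau^2-r\tau-2$ and $\tau^2-s-2$. A common root $\tau>2$ equals $s/r$, so it is an integer and $\Lambda>2$. Theorem~\ref{main} therefore applies whenever $r\ge2$ or $s\ge3$.
\end{exa}

\begin{exa}[Maps of the plane]\label{plane}
For $D=2$ the recurrence \eqref{U} is
\[
u_{n+2}u_n=u_{n+1}^\alpha+u_{n+1}^\beta,\qquad\alpha>\beta .
\]
We claim that it is rigid unless $(\alpha,\beta)$ is one of
\[
(2,1),\quad(2,0),\quad(1,0),\quad(0,-1),\quad(-1,-2).
\]
The first two have the first integrals $(u_0^2+u_1^2+u_0+u_1)/(u_0u_1)$ and $(u_0^2+u_1^2+1)/(u_0u_1)$. The other three are the Lyness 5-cycle and the QRT maps of Somos-5 and Somos-4. So the list is sharp, by Theorem~\ref{hyp} below.

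If the map is not rigid, then $-2\le\beta<\alpha\le2$ by Theorem~\ref{rigid}(b). In the notation of the proof of Lemma~\ref{poly}, $\Delta$ has width $d_++d_->0$ in both coordinate directions. By \eqref{seg} it contains segments parallel to the axes of lengths $(\alpha-\beta)[d_\pm]_+$. Hence $\alpha-\beta\le2$, and only $(0,-2)$ and $(1,-1)$ remain to be treated.

For $(0,-2)$ we have $T^3(k+1,k)=(k+2,k+1)$ for $k\ge0$, so there is an unbounded orbit. For $(1,-1)$, one orbit contains $(1,1)$, $(1,2)$ and $(2,1)$. The gauge function of an invariant polytope would take the same positive value at these three points, which is impossible because $3(1,1)=(1,2)+(2,1)$. Theorem~\ref{rigid}(c) applies in both cases.
\end{exa}

\section{First integrals and differential invariants}

Let $y'$ be the monomial with $y'\circ\psi=y$. The map $\psi$ is an isomorphism from $\{y\ne-1\}\subset\TT$ onto $\{y'\ne-1\}$, so $\psi^*$ is an isomorphism from $\mathcal O[(1+y')^{-1}]$ to $\mathcal R$. We call a nonempty hypersurface $Z\subset\TT$, possibly reducible, \emph{invariant} if $\psi$ maps $Z\cap\{y\ne-1\}$ onto $Z\cap\{y'\ne-1\}$. The same definition applies to $\varphi$.

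\begin{thm}\label{hyp}
A rigid map $\psi$ has no invariant hypersurface, and none of its iterates has a nonconstant rational first integral. If $\psi=\hat\varphi$, the same is true of $\varphi$.
\end{thm}

\begin{proof}
Let $F$ be a reduced equation of an invariant hypersurface of $\psi$. Then $F\circ\psi$ and $F$ differ by a unit of $\mathcal R$. By rigidity $F$ is a monomial, so the hypersurface is empty, a contradiction.

Now consider $\varphi$. Define the \emph{weight} of a monomial $x^m$ to be the class of $m$ in $\Z[\xi]/(G)$. The monomials of weight zero are the monomials in $u$, and they include the ratio $y$ of the two terms on the right of \eqref{rec}. We have
\begin{equation}\label{mono}
x^m\circ\varphi=x^{\xi m-m_{N-1}P_+}\,p^{-m_{N-1}} .
\end{equation}
So $\varphi^*$ multiplies weights by $\xi$, which is invertible modulo $G$.

A reduced equation $F$ of an invariant hypersurface of $\varphi$ satisfies $F\circ\varphi=UF$, where $U$ is a monomial in $x$ times a unit of $\mathcal R$. The homogeneous components $F_1,\dots,F_\ell$ of $F$ therefore satisfy $F_i\circ\varphi=UF_{\sigma(i)}$ for some permutation $\sigma$. Their product has the form $x^m\hat F(u)$ with $\hat F\in\mathcal O$, and by \eqref{mono}, $\hat F$ is a Darboux vector of $\hat\varphi$. So $\hat F$ is a monomial up to a constant, and hence so is every $F_i$.

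If $\ell\ge2$, then $F_1/F_2$ is a nonconstant monomial whose pullbacks under all iterates of $\varphi$ are monomials, up to constants. This is impossible: repeated shifting makes the last exponent nonzero, and then \eqref{mono} introduces a power of $p$. So $\ell=1$, and the hypersurface is empty.

Finally, suppose that the $n$th iterate of either map has a nonconstant first integral. Some elementary symmetric function of its first $n$ shifts is then a nonconstant first integral of the map itself. A general level set of this function is an invariant hypersurface.
\end{proof}

\subsection{Jets of the iterates}

Let $\Gamma_k$ be the group of $k$-jets of germs $(\C^D,0)\to(\C^D,0)$ that preserve the constant form $\Omega$. It is a connected linear algebraic group. Its Lie algebra is $\mathrm{Sym}^2\oplus\dots\oplus\mathrm{Sym}^{k+1}$ with the truncated Poisson bracket, where $\mathrm{Sym}^j$ is the space of homogeneous polynomials of degree $j$. Each summand is irreducible under $\mathrm{Sym}^2\cong\mathfrak{sp}_D$.

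Using logarithmic coordinates centred at the source and target, we identify the $k$-jets of symplectic maps at a given point with $\TT\times\Gamma_k$. By \eqref{logpsi}, the jet of $\psi$ at $u$ is $(\psi(u),\gamma(p))$, where $\gamma(p)$ is the jet of
\[
z\longmapsto L_-\big(z+g_p(t(z))\,\e\big),\qquad g_p(t)=\log\big(1+p(\exp t-1)\big).
\]
The map $p\mapsto\gamma(p)$ is a morphism from $\C$ to $\Gamma_k$.

\begin{lem}\label{gen}
If $\psi$ is indecomposable, the elements $\gamma(p)$, $p\in\C$, generate a Zariski dense subgroup of $\Gamma_k$.
\end{lem}

\begin{proof}
Let $\mathcal H$ be the Zariski closure of this subgroup, and let $\mathfrak h$ be its Lie algebra. The group $\mathcal H$ contains $\gamma(0)=L_-$, and hence the shears $z\mapsto z+g_p(t(z))\e$.

The jets of shears $z\mapsto z+g(t(z))\e$ with $g(0)=0$ form a vector group, which $\mathcal H$ meets in a linear subspace. The coefficient of $t^j$ in $g_p$ has degree exactly $j$ in $p$, so the $g_p$ span this vector group. Hence $\mathfrak h$ contains $t^j$ for $2\le j\le k+1$. Conjugating by $L_-$, it also contains every $t_n^2$.

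Join two integers $i$ and $j$ by an edge if $c_{j-i}\ne0$. The resulting graph is connected, by Lemma~\ref{bracket}. We show by induction on the distance from $i$ to $j$ that $t_it_j\in\mathfrak h$. For adjacent vertices, $\{t_i^2,t_j^2\}=4c_{j-i}t_it_j$. At distance at least two, let $l$ be a neighbour of $j$ that is closer to $i$. Then $\{t_it_l,t_j^2\}=2c_{j-l}t_it_j$.

The $t_n$ span $V^*$, so $\mathfrak h\supset\mathrm{Sym}^2$. By irreducibility, $\mathfrak h$ contains every $\mathrm{Sym}^j$ with $j\le k+1$. Thus $\mathcal H=\Gamma_k$.
\end{proof}

\begin{thm}\label{jets}
Let $\psi$ be rigid and indecomposable. For every $k\ge1$, the map
\[
\Psi_k(u,g)=\big(\psi(u),\gamma(p)g\big)
\]
of $\TT\times\Gamma_k$ has no nonconstant rational first integral. For very general $u$ and every $k$, the $k$-jets at $u$ of the iterates $\psi^n$, $n\ge0$, are Zariski dense in $\TT\times\Gamma_k$.
\end{thm}

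\begin{proof}
Let $I$ be a first integral, and put $\mathbb F=\C(\TT)$. Choose a finite-dimensional subspace $Y\subset\C[\Gamma_k]$, stable under left translations, such that $I$ is a ratio of two elements of $\mathbb F\otimes Y$. Then
\[
\mathcal E=\{(f_1,f_2)\in\mathbb F\otimes(Y\oplus Y):f_1=If_2\}
\]
is a nonzero $\mathbb F$-subspace, and it is preserved by $\Psi_k^*$.

Scale the vector $F$ of Pl\"ucker coordinates of $\mathcal E$ so that its entries are coprime elements of $\mathcal O$. The invariance of $\mathcal E$ gives $F\circ\psi=UA(p)F$ for some $U\in\mathbb F^*$. Here $A(p)$ is the action of $\gamma(p)$ on an exterior power of $Y\oplus Y$, so $A$ and $A^{-1}$ are polynomial in $p$.

The entries of $F\circ\psi$ are coprime in the factorial ring $\mathcal R$, and so are those of $A(p)F$. Hence $U$ is a unit, and $F$ is a Darboux vector. By rigidity, $\mathcal E$ is spanned by constant vectors, so $I$ depends only on $g$. The left translations that fix $I$ form a closed subgroup containing all $\gamma(p)$. By Lemma~\ref{gen}, $I$ is constant.

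We now use a theorem of Amerik and Campana \cite{AC}: if a dominant rational self-map of an irreducible complex variety has no nonconstant rational first integral, then a very general point has a well-defined and Zariski dense forward orbit. So for very general $u$, and for each $k$, some point $(u,g)$ has a dense orbit under $\Psi_k$. As $\Psi_k$ commutes with right translations, the point $(u,1)$ also has a dense orbit. This orbit is the sequence of $k$-jets at $u$ of the iterates of $\psi$.
\end{proof}

\begin{cor}\label{tensors}
Let $\psi$ be rigid and indecomposable, and let $n\ge1$.
\begin{enumerate}
\item[(i)] A rational tensor field invariant under $\psi^n$ is constant in logarithmic coordinates and invariant under $Sp_D$. In particular, invariant vector fields and one-forms vanish, and invariant two-forms and bivector fields are constant multiples of $\Omega$ and $\Omega^{-1}$.
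\item[(ii)] The map $\psi^n$ preserves no rational distribution of rank strictly between $0$ and $D$. Hence it preserves no nontrivial algebraic foliation or rational fibration.
\end{enumerate}
\end{cor}

\begin{proof}
By the symmetric function argument used for Theorem~\ref{hyp}, $\Psi_1^n$ has no nonconstant first integral. Express the tensor or the distribution at $u$ in the frame $g\in\Gamma_1=Sp_D$. This defines a $\Psi_1^n$-invariant rational map to a tensor space or a Grassmannian, which must be constant. Its value is then fixed by $Sp_D$. The standard representation of $Sp_D$ is irreducible, and its invariant bilinear forms are the multiples of $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The map $\hat\varphi$ is rigid by Proposition~\ref{cluster}, so (i) follows from Theorem~\ref{hyp}. If \eqref{rec} is indecomposable, then so is $\hat\varphi$, by Lemma~\ref{red}. Corollary~\ref{tensors} shows that $\hat\omega$ is a multiple of $\Omega$, and (ii) follows from Theorem~\ref{jets}.
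\end{proof}

\section{Conclusions}

For the indecomposable recurrences covered by Theorem~\ref{main}, the construction of \cite{FH1} accounts for all the differential invariants of the reduced map. This includes the sixth-order example \eqref{six}. The proof needs neither the Laurent property nor the value of the entropy.

Condition \eqref{big} alone does not exclude first integrals. Take
\[
x_{n+12}x_n=x_{n+1}x_{n+6}x_{n+11}+x_{n+3}x_{n+4}x_{n+8}x_{n+9},
\]
for which $S_+=3$ and $S_-=4$. Direct multiplication gives $P_+=(\xi^2-\xi+1)G$ and $P_-=(\xi^2+1)G$, with
\[
G=\xi^{10}-\xi^8-\xi^7+\xi^5-\xi^3-\xi^2+1 .
\]
The reduced recurrence is therefore the Lyness 5-cycle $u_{n+2}u_n=u_{n+1}+1$, and $u_0+\dots+u_4$ is a first integral. The example comes from following the tropical singularity pattern of the Lyness map beyond its first return, which is the mechanism of late confinement \cite{MWGR}.

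We have not classified all such exceptions. By Theorem~\ref{rigid} and Proposition~\ref{cluster}, a recurrence satisfying \eqref{big} can fail to have a rigid reduction only if it is resonant, has $\Lambda<2$, and has a reduced tropical map that preserves a convex polytope around the origin. In each dimension this leaves finitely many reduced maps. In dimension two, Example~\ref{plane} shows that they are all integrable. We do not know whether the same holds in dimension four and above.

\end{document}
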